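\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\hO}{\widehat\Omega}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Diag}{\operatorname{Diag}}
\newcommand{\eps}{\epsilon}
\renewcommand{\Re}{\mathsf{Re}\,}
\renewcommand{\Im}{\mathsf{Im}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Fatou components of resonant biholomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
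We determine the basins of attraction of the parabolically attracting
multi-resonant germs of Bracci, Raissy and Zaitsev. With no arithmetic
condition on the eigenvalues, the orbits converging along an attracting
direction fill a maximal open set of normality, on which an explicit iterate
is conjugated to a translation of $\C^{n-b}\times(\C^*)^b$. Parabolic
attraction is also necessary for such a basin, unless a director is purely
imaginary. The description of the basins follows from a theorem allowing
arbitrary resonances and Jordan blocks. As an application we answer a question
of Reppekus: every finite connected simplicial complex is homotopy equivalent
to an attracting Fatou component of an automorphism of some $\C^n$.
\end{abstract}

\maketitle

\section{Introduction}

Bracci, Raissy and Zaitsev \cite[Theorem 1.1]{BRZ}, extending \cite{BZ},
proved that a parabolically attracting multi-resonant germ of weighted order
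$k$ has at least $k$ disjoint basins of attraction, each carrying a solution
of $\psi\circ F=\psi+1$. In this paper we find the largest basins containing
these, we classify the dynamics on them up to holomorphic conjugacy, and we
remove the hypothesis of multi-resonance.

Throughout, $F$ is a germ of biholomorphism of $\C^n$ fixing $0$, and the
eigenvalues of $dF_0$ satisfy, for some $1\le r\le n$,
\begin{equation}\label{eigen}
|\lambda_1|=\dots=|\lambda_r|=1,\qquad |\lambda_j|<1\quad\text{for }j>r.
\end{equation}
We fix an injective representative $F\colon U\to\C^n$, with $U=\C^n$ if $F$ is
an automorphism. A {\sl basin} is a non-empty open set $\Omega\subset U$ with
$F(\Omega)\subset\Omega$ and $0\in\partial\Omega$, on which $F^{\circ\ell}\to0$
locally uniformly. We call it {\sl maximal} if it contains every connected
open set that meets it and on which the iterates of $F$ are defined and form a
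normal family. For an automorphism, the connected components of a maximal
basin are Fatou components.

We recall the setting of \cite{BRZ}. The germ is {\sl $m$-resonant} with
respect to $\lambda_1,\dots,\lambda_r$ if $dF_0$ is diagonal and there are
linearly independent $P^1,\dots,P^m\in\N^r\times\{0\}$ such that the resonances
$\lambda^Q=\lambda_j$, $j\le r$, are given exactly by
$Q\in e_j+\sum_i\N P^i$. Put $u=\pi(z)=(z^{P^1},\dots,z^{P^m})$. A formal
change of coordinates $\hat h$ brings the first $r$ components of $F$ to the
form
\[
\lambda_jz_j\bigl(1+R_j(u)+O(\|u\|^{k+1})\bigr),\qquad j=1,\dots,r,
\]
where the $R_j$ are homogeneous of degree $k$ and not all zero. The number
$k$, which we assume finite, is the {\sl weighted order}. The {\sl parabolic
shadow} is $u+H(u)$, where $H_i(u)=u_i\sum_jP^i_jR_j(u)$. A {\sl normalized
characteristic vector} is a $v\ne0$ with $H(v)=-v/k$. For such a $v$ set
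\begin{equation}\label{aJ}
a_j:=-R_j(v),\qquad J:=dH_v+\tfrac1k\,\id .
\end{equation}
Then $Jv=-v$, and the {\sl directors} of $v$ are the eigenvalues of $-J$ on
$\C^m/\C v$. The germ is {\sl parabolically attracting at $v$} if all the
directors and all the $a_j$ have positive real part.

Let $h_N$ be the Taylor polynomial of $\hat h$ of degree $N$. We denote by
$\Omega_v$ the set of points $z$ such that, for some $\eps>0$,
\begin{equation}\label{along}
F^{\circ\ell}(z)=O(\ell^{-\eps})\qquad\text{and}\qquad
\ell^{1/k}\,\pi\bigl(h_N(F^{\circ\ell}(z))\bigr)\to v .
\end{equation}
Here $N$ is any integer with $N\eps>1/k$; its choice does not matter. The $k$
sets $\Omega_{\zeta v}$, $\zeta^k=1$, are disjoint. Finally, let
$I=\{i:v_i\neq0\}$, let $r_0$ be the number of variables occurring in the
monomials $z^{P^i}$, $i\in I$, and put
\[
b:=r_0-|I|,\qquad
d:=\text{the gcd of the maximal minors of }(P^i)_{i\in I}.
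\]

\begin{theorem}\label{main}
Let $F$ satisfy \eqref{eigen} and be $m$-resonant with respect to
$\lambda_1,\dots,\lambda_r$, of weighted order $k$. Let $v$ be a normalized
characteristic vector.
\begin{enumerate}
\item If $F$ is parabolically attracting at $v$, then $\Omega_v$ is a maximal
basin.
\item In that case $\Omega_v$ is the disjoint union of $d$ open sets, mapped
cyclically into one another. Each has an injective holomorphic map to
$\C^{n-b}\times(\C^*)^b$ conjugating $F^{\circ d}$ to the translation by
$(1,0,\dots,0)$. If $F$ is an automorphism of $\C^n$, these maps are onto and
the $d$ sets form a cycle of Fatou components.
\item Conversely, if $\Omega_v$ has an interior point, then all the $a_j$ have
positive real part and all the directors have non-negative real part.
\item If $m=1$, every orbit that is $O(\ell^{-\eps})$ for some $\eps>0$ either
lies in one of the $k$ sets $\Omega_{\zeta v}$ or tends to $0$ exponentially
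fast, and so lies in the $(n-r)$-dimensional stable manifold.
\end{enumerate}
\end{theorem}

Parts (1) and (2) have the same hypotheses as \cite[Theorem 1.1]{BRZ}, whose
basins lie in the sets $\Omega_{\zeta v}$ (Remark \ref{contain}). By (3), when
no director is on the imaginary axis, $\Omega_v$ is a basin if and only if $F$
is parabolically attracting at $v$. This restriction is needed, since Raissy
and Vivas \cite{RV} found basins for $m=2$ and a vanishing director. For $m=1$,
part (4) shows that there are exactly $k$ cycles of basins with a polynomial
rate of convergence.

The closest earlier results concern $m=1$ and $r=n$. Bracci, Raissy and
Stens{\o}nes \cite{BRS} for $k=1$, and Reppekus \cite{R1} for every $k$,
studied high order perturbations of a model with $P^1=(1,\dots,1)$ and
$a_1=\dots=a_n$. These papers give (2) for that model, but they identify the
basins with Fatou components only under a Brjuno condition, under which
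\cite{R1} also classifies all stable orbits. Chatal and Stolovitch \cite{CS}
normalize parabolically attracting one-resonant germs on sectorial domains
covering a neighborhood of $0$ minus $\{u=0\}$, under a Diophantine condition.
Theorem \ref{main} holds for all $m$ and $r$ and uses no small divisor
condition. For germs tangent to the identity, conjugacies to a translation are
due to Weickert \cite{We} and Hakim \cite{Ha} (see \cite{AR}) along an
attracting direction, and to L\'opez-Hernanz and Rosas \cite{LR} and Morvan
\cite{Mo} for germs fixing coordinate hyperplanes.

We deduce (1) and (2) from a result in which the resonances are arbitrary and
$dF_0$ need not be diagonalizable. Let
$\Lambda=\Diag(\lambda_1,\dots,\lambda_r)$. The parabolic shadow is replaced
by a polynomial vector field $Y$ on $\C^r$, read off from the terms of a
normal form that are lowest with respect to a {\sl weight}
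$A=\Diag(a_1,\dots,a_r)$. The vector $v$ is replaced by an {\sl attracting
manifold} $Z$ of zeros of $Y$ (Definitions \ref{weight} and \ref{attr}). Let
$E$ be the total space of the vector bundle over $Z$ with fibers
$\C^r/(T_cZ\oplus\C Ac)$; the matrix $\Lambda$ acts on it.

\begin{theorem}\label{general}
Let $F$ satisfy \eqref{eigen}, and suppose that one of its Poincar\'e-Dulac
normal forms has a weight $A$ with an attracting manifold $Z$. Then $F$ has a
maximal basin $\Omega$ and an injective holomorphic map
$\Psi\colon\Omega\to\C\times E\times\C^{n-r}$ conjugating $F$ to
\[
(\tau,e,\eta)\mapsto(\tau+1,\Lambda e,\eta).
\]
Every orbit of this map enters $\Psi(\Omega)$. If $F$ is an automorphism of
$\C^n$, then $\Psi$ is onto.
\end{theorem}

Reppekus \cite[Introduction]{R1} (see also \cite{R2}) records the open
question whether every invariant attracting non-recurrent Fatou component of
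an automorphism, that is, one whose orbits tend to a fixed boundary point, is
a product of copies of $\C$ and $\C^*$, or at least has the homotopy type of
such a product. Theorem \ref{general} gives a negative answer.

\begin{theorem}\label{topology}
\begin{enumerate}
\item For every $s\ge2$ there is an automorphism of $\C^2$ with an invariant
attracting non-recurrent Fatou component biholomorphic to
$\C\times\{z_1^2+z_2^{s}=1\}$. Its fundamental group is free of rank $s-1$.
\item Every finite connected simplicial complex is homotopy equivalent to an
invariant attracting non-recurrent Fatou component of an automorphism of some
$\C^n$.
\end{enumerate}
\end{theorem}

We expand each orbit, to all orders, in powers of $\ell$ and $\log\ell$. The
free coefficients of the expansion provide Fatou coordinates. Expansions of
this kind are classical: they are \'Ecalle's formal integrals \cite{Ec} for
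germs tangent to the identity, and for differential equations they are
governed by the Kovalevskaya exponents of a quasi-homogeneous truncation
\cite{KF}. The step that replaces the Brjuno condition is the following. The
existence of an expansion means that a fixed \emph{linear} combination of the
suitably rescaled points
$F^{\circ\ell}(z),F^{\circ2\ell}(z),F^{\circ4\ell}(z),\dots$ is very small,
and this smallness spreads to the whole Fatou component by the two-constants
theorem.

\medskip

Section \ref{prel} collects the known results that we use. Section
\ref{formal} introduces weights and formal orbits. Theorem \ref{general} is
proved in Section \ref{dyn} and Theorem \ref{main} in Section \ref{multi}. In
Section \ref{final} we prove Theorem \ref{topology} and state what is left
open.

\section{Preliminaries on normal forms and fiber bundles}\label{prel}

Put $q=n-r$ and $\mu=(\lambda_{r+1},\dots,\lambda_n)$, and write
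$z=(x,y)\in\C^r\times\C^q$ in linear coordinates where $dF_0$ is in Jordan
form. By the Poincar\'e-Dulac theorem \cite{Ar} there is a formal map $\hat h$
tangent to the identity such that $\hat F=\hat h\circ F\circ\hat h^{-1}$
commutes with $\Diag(\lambda_1,\dots,\lambda_n)$. In view of \eqref{eigen},
\begin{equation}\label{PD}
\hat F(x,y)=\bigl(\Lambda(x+g(x)),\ \hat G(x,y)\bigr),\qquad
g\circ\Lambda=\Lambda g,\quad \hat G(x,0)=0,
\end{equation}
and $G:=\hat G(0,\cdot)$ is a polynomial map commuting with $\Diag(\mu)$. The
series $g$ may have a nilpotent linear part. Fix a Hermitian norm on $\C^q$
and $\rho$ with $\|dG_0\|<\rho<1$. For each $N$, the holomorphic germ
$(F',F''):=h_N\circ F\circ h_N^{-1}$ equals $\hat F+O(\|z\|^{N+1})$, so near
$0$
\begin{equation}\label{contr}
\|\partial_yF''\|\le\rho,\qquad \|F''(x,y)\|\le\rho\|y\|+C\|x\|^{N+1}.
\end{equation}

We quote three results. The first follows from Hadamard's three circles
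theorem along a chain of balls.

\begin{theorem}[Two-constants theorem]\label{two}
Let $V\subset\C^n$ be a domain, $B\subset V$ a closed ball and $V'\Subset V$.
There is $\theta\in(0,1)$ such that
$\sup_{V'}|f|\le(\sup_B|f|)^\theta(\sup_V|f|)^{1-\theta}$ for every bounded
holomorphic function $f$ on $V$.
\end{theorem}

\begin{theorem}[{Gromov \cite{Gr}; see \cite[Theorem 5.4.4]{F2}}]\label{oka}
Consider a holomorphic fiber bundle over a Stein manifold, with arbitrary
transition maps, whose fiber is biholomorphic to a connected complex Lie
group. If it has a continuous section, then it has a holomorphic section.
\end{theorem}

\begin{theorem}[Weickert \cite{We}, Forstneri\v c \cite{F1}]\label{jets}
For $n\ge2$, every finite jet at $0$ of a germ of biholomorphism of $(\C^n,0)$
is the jet of an automorphism of $\C^n$.
\end{theorem}

The rest of this section is needed only when $q>0$. It is a version with
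parameters of the non-stationary normal forms of Guysinsky and Katok
\cite{GK}; compare also \cite{RR,JV}. Call a monomial $y^Qe_i$, $Q\ne0$,
{\sl low} if $|\mu^Q|\ge|\mu_i|$, and {\sl high} otherwise. The low monomials
span a finite dimensional space $\mathcal L$. Let $\cG\subset\mathcal L$ be the
set of maps with invertible linear part; it is open and connected, and
contains $G$. Each element of $\cG$ acts by composition on the span
$\mathcal P$ of the $y^Q$ with $Q\neq0$ and $|\mu^Q|\ge\min_i|\mu_i|$. This
action is injective and preserves the filtration by $|\mu^Q|$, so it is
bijective on each step of the filtration. Hence $\cG$ is a connected complex
Lie group of polynomial automorphisms of $\C^q$.

\begin{lemma}\label{nonstat}
There are an integer $\kappa\ge2$ and constants $\eps_0,C>0$, $\rho_1<1$ and
$K<\rho^{-\kappa}$ with the following property. Let $(f_j)_{j\ge0}$ be germs
of $(\C^q,0)$ whose $(\kappa-1)$-jets satisfy $\sup_j\|f_j-G\|<\eps_0$. Then
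there are maps $G_j$ in a fixed ball of $\cG$, and polynomial maps $T_j$ of
degree less than $\kappa$ fixing $0$, such that
\begin{equation}\label{conj}
T_{j+1}\circ f_j=G_j\circ T_j+O(\|y\|^\kappa).
\end{equation}
The sequence $(T_j,G_j)$ depends holomorphically on the bounded sequence of
jets, the construction commutes with the shift of indices, and
\[
\sup_j\bigl(\|T_j-\id\|+\|G_j-G\|\bigr)\le C\sup_j\|f_j-G\|.
\]
The coefficients of $G_{i,j}:=G_{i-1}\circ\dots\circ G_j$ are bounded by
$C\rho_1^{i-j}$, and those of $G_{i,j}^{-1}$ by $CK^{i-j}$.
\end{lemma}

\begin{proof}
The action $G^*$ of $G$ on $\mathcal P$ has eigenvalues $\mu^Q$. Choose a norm
on $\mathcal P$ and constants with $\|G^*\|<\rho_1<1$ and $\|(G^*)^{-1}\|<K$.
The last assertion then holds whenever the $G_j$ are close enough to $G$. Take
$\kappa$ larger than the degree of every low monomial and such that
$K\rho^\kappa<1$.

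Let $\mathcal H$ be the span of the high monomials of degree less than
$\kappa$. We regard \eqref{conj} as a polynomial equation between bounded
sequences of $(\kappa-1)$-jets, with unknowns $T_j\in\id+\mathcal H$ and
$G_j\in\mathcal L$. At the solution $f_j=G_j=G$, $T_j=\id$, its derivative in
the unknowns is
\[
(\dot T_j,\dot G_j)_j\mapsto
(\dot T_{j+1}\circ G-dG\cdot\dot T_j-\dot G_j)_j .
\]
Since $G$ commutes with $\Diag(\mu)$, the operators $\dot T\mapsto\dot T\circ G$
and $\dot T\mapsto dG\cdot\dot T$ preserve $\mathcal H$. The second is
invertible, and $\dot T\mapsto(dG)^{-1}\cdot(\dot T\circ G)$ has on
$\mathcal H$ the eigenvalues $\mu^Q/\mu_i$, of modulus less than $1$. A Neumann
series shows that the derivative is invertible on bounded sequences. The
implicit function theorem gives the solution and the estimate, and its
uniqueness part gives the compatibility with the shift.
\end{proof}

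\section{Weights and formal orbits}\label{formal}

\begin{definition}\label{weight}
A matrix $A=\Diag(a_1,\dots,a_r)$ with all $\Re a_j>0$ is a {\sl weight} for
\eqref{PD} if, for every monomial $x^Qe_j$ occurring in $g$, the number
\begin{equation}\label{excess}
\langle a,Q\rangle-a_j-1,\qquad \langle a,Q\rangle:=\textstyle\sum_i a_iQ_i,
\end{equation}
either vanishes or has positive real part. We let $X$ be the sum of the
finitely many terms of $g$ for which it vanishes, and we put $Y(w):=Aw+X(w)$.
\end{definition}

\begin{definition}\label{attr}
An {\sl attracting manifold} is a non-empty closed complex submanifold
$Z\subset\C^r$, possibly disconnected or of dimension $0$, such that
$\Lambda Z=Z$, $Y|_Z=0$, and for each $c\in Z$ the eigenvalues of $L_c:=dY_c$
on $\C^r/T_cZ$ have negative real part.
\end{definition}

Both conditions involve only a finite jet of $\hat F$.

\begin{example}
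(a) If $F=z+H(z)+O(\|z\|^{k+2})$, with $H$ homogeneous of degree $k+1$, then
$\frac1k\id$ is a weight. A normalized characteristic vector whose directors
have positive real part is an attracting manifold. Thus Theorem \ref{general}
shows that the Fatou-Bieberbach domains
$\{z:\ell^{1/k}F^{\circ\ell}(z)\to v\}$ of \cite{We,Ha} are whole Fatou
components.

(b) The germ $(x_1+x_2,\ x_2-3x_1x_2-x_1^3)+O(\|x\|^4)$ has a Jordan block and
the weight $\Diag(1,2)$. The point $c=(2,-2)$ is an attracting manifold, the
eigenvalues of $L_c$ being $-1$ and $-2$.
\end{example}

Until the end of Section \ref{dyn} we fix $A$ and $Z$, and we put
$\alpha=\min_j\Re a_j$ and $\beta=\max_j\Re a_j$.

\begin{lemma}\label{Zprop}
The manifold $Z$ is a finite union of connected components of $Y^{-1}(0)$, and
on each of them the eigenvalues of $L_c$ are constant. Moreover $Ac\neq0$ and
$L_c(Ac)=-Ac$ for all $c\in Z$.
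\end{lemma}

\begin{proof}
In local coordinates $(\zeta,\nu)$ with $Z=\{\nu=0\}$, the $\nu$-component of
$Y$ is an invertible matrix times $\nu$. So $Z$ is open, as well as closed, in
the algebraic set $Y^{-1}(0)$. Its components are therefore finitely many
connected smooth affine varieties, on which bounded holomorphic functions are
constant. This applies to the coefficients of the characteristic polynomial of
$(\id-L_c)^{-1}$, whose eigenvalues lie in the closed unit disc.

If the variables are ordered by $\Re a_j$, then $dY_0$ is triangular with
eigenvalues $a_j$. Hence $0\notin Z$. Finally,
$X(t^Aw)=t^{A+\id}X(w)$ gives $dX_c(Ac)=(A+\id)X(c)$, and $X(c)=-Ac$ on $Z$.
\end{proof}

Let $\Gamma\subset\C$ be the additive monoid generated by $1$, by the numbers
\eqref{excess} and by the eigenvalues of the matrices $-L_c$. Its non-zero
elements have positive real part, and each half-plane $\{\Re\gamma\le p\}$
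contains finitely many of them. Put
\[
\delta:=\tfrac14\min_{\gamma\in\Gamma\setminus\{0\}}\Re\gamma\le\tfrac14,
\qquad
\varrho:=2+\max_{c\in Z}\,(\text{spectral radius of }L_c).
\]
Let $\Pi_\gamma(c)$ be the spectral projection of $L_c$ for $-\gamma$, which
is $0$ if $-\gamma$ is not an eigenvalue. It is holomorphic in $c$, and
$\Pi_0(c)$ is the projection onto $T_cZ$ along the range of $L_c$. Expanding
in powers of $t$, we have
\[
(1+1/t)^A\bigl(w+t^Ag(t^{-A}w)\bigr)
=w+\frac1t\sum_{\gamma\in\Gamma}Y_\gamma(w)t^{-\gamma},
\]
where the $Y_\gamma$ are polynomial maps and $Y_0=Y$. We denote by
$\cF^p_t(w)$ the right-hand side with the sum restricted to $\Re\gamma\le p$.

\begin{definition}
A {\sl formal orbit} is a formal series
$\xi(t)=\sum_{\gamma\in\Gamma}\xi_\gamma(\log t)\,t^{-\gamma}$, where the
$\xi_\gamma$ are $\C^r$-valued polynomials and $\xi_0=c$ is a point of $Z$,
such that $x(t)=t^{-A}\xi(t)$ solves $x(t+1)=x(t)+g(x(t))$. Equivalently,
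\begin{equation}\label{formaleq}
\xi(t+1)=\xi(t)+\frac1t\sum_{\gamma\in\Gamma}Y_\gamma(\xi(t))t^{-\gamma}.
\end{equation}
We write $\cS$ for the set of formal orbits, and $\xi^p$ for the sum of the
terms of $\xi$ with $\Re\gamma\le p$.
\end{definition}

\begin{lemma}\label{param}
The map $\xi\mapsto(c,\nu)$, where
$\nu=\sum_{\gamma\ne0}\Pi_\gamma(c)\xi_\gamma(0)$, is a bijection from $\cS$
onto the $r$-dimensional manifold
$\mathcal N=\{(c,\nu):c\in Z,\ \nu\in L_c(\C^r)\}$. Each $\xi_\gamma$ has
bounded degree and is holomorphic in $(c,\nu)$. Locally uniformly on $\cS$,
\begin{equation}\label{approx}
\xi^p(\ell+1)=\cF^p_\ell(\xi^p(\ell))+O(\ell^{-p-1}).
\end{equation}
If $p\ge\varrho$ and $\xi^p(\ell)-\tilde\xi^p(\ell)=O(\ell^{-\varrho})$, then
$\xi=\tilde\xi$.
\end{lemma}

\begin{proof}
The coefficient of $t^{-1}$ in \eqref{formaleq} is $Y(c)=0$. For $\gamma\ne0$,
the coefficient of $t^{-1-\gamma}$ reads
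\begin{equation}\label{rec}
\xi_\gamma'-(\gamma+L_c)\xi_\gamma=\mathcal R_\gamma ,
\end{equation}
where $\mathcal R_\gamma$ is a polynomial in those $\xi_{\gamma'}$, and their
derivatives, for which $\Re\gamma'\le\Re\gamma-4\delta$. Put $M=\gamma+L_c$. On
the kernel of $\Pi_\gamma$ the matrix $M$ is invertible, and the only
polynomial solution is $-\sum_{i\ge0}M^{-i-1}\mathcal R_\gamma^{(i)}$. On the
range of $\Pi_\gamma$ it is nilpotent, and every solution
$e^{sM}\nu_\gamma+\int_0^se^{(s-s')M}\mathcal R_\gamma(s')\,ds'$ is a
polynomial. The first two assertions follow by induction on $\Re\gamma$.

In $\xi^p(t+1)-\cF_t^p(\xi^p(t))$ the coefficients of $t^{-1-\gamma}$ with
$\Re\gamma\le p$ vanish, which gives \eqref{approx}. A non-zero finite sum
$\sum_\vartheta c_\vartheta\ell^{i\vartheta}$, $\vartheta\in\R$, does not tend
to $0$. Looking at dominant terms, we see that the last hypothesis forces
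$\xi_\gamma=\tilde\xi_\gamma$ for $\Re\gamma<\varrho$. So $\xi$ and
$\tilde\xi$ have the same parameters.
\end{proof}

We give $\cS$ the complex structure of $\mathcal N$. The equation for $x(t)$
is autonomous and commutes with $\Lambda$. Hence $\Lambda$ acts on $\cS$, by
$(c,\nu)\mapsto(\Lambda c,\Lambda\nu)$, and commutes with the holomorphic flow
\[
(\phi_\tau\xi)(t):=(1+\tau/t)^{-A}\xi(t+\tau),\qquad\tau\in\C .
\]
We put $S:=\Lambda\circ\phi_1$.

\begin{lemma}\label{model}
There is a biholomorphism $\cS\to\C\times E$, preserving the projections to
$Z$, that conjugates $S$ to $(\tau,e)\mapsto(\tau+1,\Lambda e)$. The quotient
$\cS/\langle S\rangle$ is a Stein manifold.
\end{lemma}

\begin{proof}
Since $Ac\ne0$ on $Z$, the Nullstellensatz gives linear forms $\chi_c$ on
$\C^r$, polynomial in $c$, with $\chi_c(Ac)=-1$ on $Z$. Averaging over the
compact group $\overline{\langle\Lambda\rangle}$, we may assume
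$\chi_{\Lambda c}\circ\Lambda=\chi_c$. Put $\psi(c,\nu)=\chi_c(\Pi_1(c)\nu)$.
The map $\phi_\tau$ fixes $\xi_0=c$ and replaces $\xi_1$ by $\xi_1-\tau Ac$.
By Lemma \ref{Zprop} we have $\Pi_1Ac=Ac$, so $\psi\circ\phi_\tau=\psi+\tau$.
Also $\psi\circ\Lambda=\psi$. The set $\{\psi=0\}$ is a subbundle of
$\mathcal N$ complementary to $T_cZ\oplus\C Ac$ in $\C^r$, and we identify it
with $E$. Then $(\tau,e)\mapsto\phi_\tau(e)$ is the inverse of the required
map. For a diagonal logarithm of $\Lambda$, the map
$(\tau,e)\mapsto(\exp(2\pi i\tau),\Lambda^{-\tau}e)$ embeds the quotient as a
closed submanifold of $\C^*\times\C^{2r}$.
\end{proof}

\section{Dynamics along an attracting manifold}\label{dyn}

A {\sl tail} is a sequence $(z_\ell)_{\ell\ge j}$ in $U$ with
$z_{\ell+1}=F(z_\ell)$ and $z_\ell\to0$. We identify two tails if they agree
for large $\ell$. We only use integers $N$ with $N\alpha\ge\beta+2$, and we
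write
\[
(x_\ell,y_\ell):=h_N(z_\ell),\qquad w_\ell:=\ell^A\Lambda^{-\ell}x_\ell .
\]
If $w_\ell$ is bounded, then by \eqref{contr}
\begin{equation}\label{size}
x_\ell=O(\ell^{-\alpha}),\qquad y_\ell=O(\ell^{-N\alpha}),
\end{equation}
and replacing $N$ by $N'$ changes $w_\ell$ by
$O(\ell^{\beta-\alpha\min(N,N')})$. So the next definition does not depend on
$N$.

\begin{definition}\label{Omega}
We let $\hO$ be the set of tails for which $w_\ell$ converges to a point
$\sigma$ of $Z$. We let $\Omega\subset\hO$ consist of the tails defined for
all $\ell\ge0$, and we identify such a tail with the point $z_0\in U$.
\end{definition}

The shift $(z_\ell)\mapsto(z_{\ell+1})$, still denoted by $F$, satisfies
\begin{equation}\label{shift}
w_\ell\circ F=\Lambda(1+1/\ell)^{-A}w_{\ell+1}.
\end{equation}
It is therefore a bijection of $\hO$, and $\hO$ is the increasing union of the
sets $F^{-j}(\Omega)$. For an automorphism, $\hO=\Omega$.

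Suppose that $N\alpha\ge\beta+p+1$, that $w_\ell$ ranges in a bounded set,
that $\|y_\ell\|\le2\ell^{-\alpha}$ and that $\ell$ is large. Then \eqref{PD}
gives
\begin{equation}\label{step}
w_{\ell+1}=\cF^p_\ell(w_\ell)+O(\ell^{-p-1}),
\end{equation}
with a remainder that is holomorphic in $(w_\ell,y_\ell)$ and uniformly
estimated.

\subsection{The basin and the expansion of its orbits}

\begin{lemma}\label{trap}
Given $N$ and $c\in Z$, there are a neighborhood $\mathcal O$ of $c$ and an
integer $j_0$ with the following property. If $j\ge j_0$, $w\in\mathcal O$ and
$\|y\|<j^{-\alpha}$, then $z_j=h_N^{-1}(\Lambda^jj^{-A}w,y)$ is the $j$-th term
of a tail in $\hO$, and $w_\ell=\sigma+O(\ell^{-\delta})$ uniformly in $(w,y)$.
\end{lemma}

\begin{proof}
As long as $w_\ell$ stays near $c$, the inequality $\|y_\ell\|<\ell^{-\alpha}$
is preserved by \eqref{contr}, and \eqref{step} with $p=1$ gives
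$w_{\ell+1}=w_\ell+Y(w_\ell)/\ell+O(\ell^{-1-4\delta})$. This formula keeps its
form in local coordinates $(\zeta,\nu)$ centered at $c$ with $Z=\{\nu=0\}$. The
map $M$ induced by $L_c$ on the $\nu$-space has eigenvalues of real part at
most $-4\delta$. Choose a Hermitian norm with
$\Re(M\nu,\nu)\le-3\delta\|\nu\|^2$. On a small neighborhood $\mathcal O'$ of
$c$, for large $\ell$,
\begin{align*}
\|\nu_{\ell+1}\|&\le(1-2\delta/\ell)\|\nu_\ell\|+C\ell^{-1-4\delta},\\
\|\zeta_{\ell+1}-\zeta_\ell\|&\le C\|\nu_\ell\|/\ell+C\ell^{-1-4\delta}.
\end{align*}
Let $\mathcal O=\{\|\zeta\|<\eps,\ \|\nu\|<\eps\}$, and take $j_0$ so large
that also $Cj_0^{-4\delta}\le\delta\eps$. By induction,
$\|\nu_\ell\|\le\eps(j/\ell)^\delta$ and
$\|\zeta_{\ell+1}-\zeta_\ell\|\le(C+\delta)\eps j^\delta\ell^{-1-\delta}$ as
long as the orbit stays in $\mathcal O'$. The sum of these increments is
$O(\eps)$ uniformly in $j$. So for small $\eps$ the orbit never leaves
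$\mathcal O'$, and it converges to a point of $Z$ at the stated rate.
\end{proof}

By \eqref{size}, every tail in $\hO$ satisfies the open conditions of Lemma
\ref{trap} for large $j$. Hence $\Omega$ is open and non-empty, and
\eqref{size} holds locally uniformly. Since $0\notin Z$, we have
$0\notin\Omega$, so $\Omega$ is a basin. The charts
$z_j\colon F^{-j}(\Omega)\to\Omega$ make $\hO$ a complex manifold, on which $F$
is an automorphism and $\sigma$ is holomorphic.

\begin{proposition}\label{expansion}
There is a holomorphic map $\Theta\colon\hO\to\cS$ such that, for all $p>0$ and
all $N$ with $N\alpha\ge\beta+p$, locally uniformly on $\hO$,
\begin{equation}\label{exp}
w_\ell(z)=\Theta(z)^p(\ell)+O(\ell^{-p}).
\end{equation}
Moreover $\Theta\circ F=S\circ\Theta$.
\end{proposition}

\begin{proof}
Say that a holomorphic map $\Xi\colon\hO\to\cS$ has {\sl order $s$} if
$w_\ell-\Xi^p(\ell)=O(\ell^{-s})$ locally uniformly, for one choice of
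$p\ge s$ and of $N$ with $N\alpha\ge\beta+s$. It then holds for all such
choices. By Lemma \ref{trap}, the map with parameters $(\sigma,0)$ has order
$\delta$.

Let $\Xi=(\sigma,\nu)$ have order $s$. Take $p=s+\delta$ and $N$ large, and put
$e_\ell=w_\ell-\Xi^p(\ell)$ and $L=L_\sigma$. Both $w_\ell$ and $\Xi^p(\ell)$
are $\sigma+O(\ell^{-\delta})$, so on the segment between them
$d\cF_\ell^p=\id+L/\ell+O(\ell^{-1-\delta})$. Subtracting \eqref{approx} from
\eqref{step}, we get
\[
e_{\ell+1}=(1+1/\ell)^Le_\ell+O(\ell^{-p-1}).
\]
Thus, for each eigenvalue $-\gamma$ of $L$, the increments of the sequence
$\ell^{-L}\Pi_\gamma e_\ell$ are $O(\ell^{\Re\gamma-p-1}\log^r\ell)$. If
$\Re\gamma<p$, this sequence has a holomorphic limit $\nu'_\gamma$, which
vanishes if $\Re\gamma<s$ because $e_\ell=O(\ell^{-s})$. If $\Re\gamma\ge p$,
put $\nu_\gamma'=0$. Summing the increments, from $\ell$ to infinity in the
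first case and up to $\ell$ in the second, we obtain
\[
e_\ell=\ell^L\nu'+O(\ell^{-p}\log^{2r+1}\ell),\qquad
\nu':=\textstyle\sum_\gamma\nu'_\gamma .
\]
Replace $\nu$ by $\nu+\nu'$. This does not change the coefficients of $\Xi$
with $\Re\gamma<s$, hence it does not change $\mathcal R_\gamma$ for
$\Re\gamma<s+4\delta$. By \eqref{rec} it adds exactly $\ell^L\nu'$ to
$\Xi^p(\ell)$. The new map has order $s+\delta/2$.

Once $s\ge\varrho$ we have $\nu'=0$. So after finitely many steps we reach a
map $\Theta$ that has every order. The equivariance follows from \eqref{shift}
and the last assertion of Lemma \ref{param}.
\end{proof}

\subsection{Maximality}

\begin{proposition}\label{maximal}
The basin $\Omega$ is maximal.
\end{proposition}

\begin{proof}
Let $V$ be a connected open set on which the iterates are defined and normal,
and let $B\subset V\cap\Omega$ be a closed ball. Every limit of the iterates
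vanishes on $B$, so $F^{\circ\ell}\to0$ locally uniformly on $V$. Take domains
$B\subset V'\Subset V''\Subset V$; it suffices to show that $V'\subset\Omega$.
Let $\theta$ be given by Theorem \ref{two} for $B$ and $V'$ in $V''$. Choose
$p$ with $\theta p\ge\beta+1$, and then $N$ with $N\alpha\ge\beta+p$ and
$\theta N\ge2$. Since $h_N$ is a polynomial, $w_\ell$ and $y_\ell$ are
holomorphic on $V$. On $V''$ we have $w_\ell=O(\ell^\beta)$ and $y_\ell=O(1)$.

Put $W_j=w_{2^j}$, and let $T$ be the shift of sequences, $(TW)_j=W_{j+1}$. On
$B$, by \eqref{exp},
\[
W_j=\sigma+\sum_{0<\Re\gamma\le p}\Theta_\gamma(j\log2)\,2^{-\gamma j}
+O(2^{-pj}).
\]
Let the integer $D$ exceed the degrees of these polynomials $\Theta_\gamma$.
The operator with constant coefficients
\[
\mathcal Q=(T-1)\prod_{\gamma\in\Gamma,\ 0<\Re\gamma\le p}(T-2^{-\gamma})^D
\]
annihilates all the terms except the remainder. So $(\mathcal QW)_j$ is
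$O(2^{-pj})$ on $B$ and $O(2^{\beta j})$ on $V''$. By Theorem \ref{two} it is
$O(2^{-j})$ on $V'$.

If $|\zeta|<1$ and $(T-\zeta)f$ decays exponentially, then so does the
sequence $f$. Since $|2^{-\gamma}|<1$, we may remove the factors
$T-2^{-\gamma}$ one at a time. We find that $W_{j+1}-W_j$ decays
exponentially, uniformly on $V'$. Hence $W_j$ converges on $V'$ to a
holomorphic map $\tilde\sigma$ equal to $\sigma$ on $B$. By the identity
principle $Y\circ\tilde\sigma=0$, and by Lemma \ref{Zprop} and connectedness
$\tilde\sigma(V')\subset Z$. Moreover \eqref{size} and Theorem \ref{two} give
$y_\ell=O(\ell^{-2\alpha})$ on $V'$. For each $z\in V'$, Lemma \ref{trap} now
applies with $c=\tilde\sigma(z)$ at a large time $2^j$. Thus $z\in\Omega$.
\end{proof}

\subsection{Fatou coordinates}

Let $\kappa$ be given by Lemma \ref{nonstat}, with $\kappa=2$ if $q=0$. In
this subsection we fix
\[
s=\max(4\varrho,\kappa\alpha),\qquad p=s+1,\qquad N\ge\kappa
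\quad\text{with}\quad N\alpha\ge\beta+p+1 .
\]

\begin{lemma}\label{graph}
Every point of $\cS$ has a neighborhood $D$ such that $\Theta^{-1}(D)$ is an
increasing union of open sets $U_j$, $j\ge j_0$, for which
\[
(\Theta,y_j)\colon U_j\to D\times\{\eta\in\C^q:\|\eta\|<j^{-\alpha}\}
\]
is biholomorphic and $w_j-\Theta^p(j)=O(j^{-s})$ uniformly on $U_j$. In
particular $\Theta$ is a surjective submersion, and it is biholomorphic if
$q=0$.
\end{lemma}

\begin{proof}
Choose a relatively compact $D$ and a norm on $\C^r$ such that
$\|L_{\xi_0}\|\le\varrho-1$ for $\xi\in D$. Given $\xi\in D$, a large $j$ and
$\|\eta\|<j^{-\alpha}$, we look for a tail with $y_j=\eta$ such that
$e_\ell:=w_\ell-\xi^p(\ell)$ and $y_\ell$ satisfy
\begin{equation}\label{ball}
\sup_{\ell\ge j}\ \max\bigl(\ell^s\|e_\ell\|,\ \ell^\alpha\|y_\ell\|\bigr)\le1 .
\end{equation}
By \eqref{approx} and \eqref{step},
$e_{\ell+1}-e_\ell=B_\ell(e_\ell)+B'_\ell(e_\ell,y_\ell)$. Here
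$B_\ell(0)=0$, the map $B_\ell$ has Lipschitz constant at most $\varrho/\ell$,
and $B'_\ell=O(\ell^{-s-2})$. By Cauchy's estimates, the Lipschitz constant of
$B'_\ell$ in the variables $(\ell^se_\ell,\ell^\alpha y_\ell)$ is also
$O(\ell^{-s-2})$. The tails we look for are the fixed points in the ball
\eqref{ball} of the map $(e,y)\mapsto(\tilde e,\tilde y)$ given by
\begin{gather*}
\tilde e_\ell=-\sum_{i\ge\ell}\bigl(B_i(e_i)+B'_i(e_i,y_i)\bigr),\\
\tilde y_j=\eta,\qquad
\tilde y_{\ell+1}=F''\bigl(\Lambda^\ell\ell^{-A}(\xi^p(\ell)+e_\ell),y_\ell\bigr).
\end{gather*}
We have $\ell^s\sum_{i\ge\ell}\varrho\,i^{-s-1}\le\frac14+\varrho/\ell$. So, in
the norm \eqref{ball}, the size and the Lipschitz constant of $\tilde e$ are at
most $\frac14+o(1)$ as $j\to\infty$. By \eqref{contr} and
$\partial_xF''=O(\|z\|)$, those of $(\tilde y_\ell)_{\ell>j}$ are at most
$\rho+o(1)$. For large $j$ the map is therefore a contraction of the ball. Its
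unique fixed point is holomorphic in $(\xi,\eta)$, being a uniform limit of
iterates, and it has $\|y_\ell\|<\ell^{-\alpha}$ for all $\ell\ge j$.

The resulting tail belongs to $\hO$, and $\Theta=\xi$ on it by \eqref{exp} and
Lemma \ref{param}. We have obtained a holomorphic right inverse of
$(\Theta,y_j)$ between manifolds of dimension $n$. It is an open embedding,
and we let $U_j$ be its image. By uniqueness $U_j\subset U_{j+1}$. By
\eqref{exp} and \eqref{size}, every point of $\Theta^{-1}(D)$ lies in $U_j$
for large $j$.
\end{proof}

We write $\Sigma_z$ for the fiber of $\Theta$ through $z$.

\begin{lemma}\label{fibers}
Let $q>0$. There are an open set $\Omega^*\subset\hO$ that meets every orbit
and satisfies $F(\Omega^*)\subset\Omega^*$, a holomorphic map $z\mapsto G^z$
from $\Omega^*$ into a ball of $\cG$, and biholomorphisms
$\Phi^z\colon\Sigma_z\to\C^q$ for $z\in\Omega^*$, such that $\Phi^z(z')$ is
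holomorphic in $(z,z')$ and
\begin{equation}\label{cocycle}
\Phi^{F(z)}\circ F=G^z\circ\Phi^z .
\end{equation}
\end{lemma}

\begin{proof}
All estimates below are locally uniform in $z$. Since
$y_j(z)=O(j^{-2\alpha})$, for large $j$ the function $\zeta_j:=y_j-y_j(z)$ is a
coordinate on $\Sigma_z\cap U_j$ whose range contains the ball
$\Delta_j=\{\|\zeta\|<\frac12j^{-\alpha}\}$. Write
$\zeta_{j+1}=f_j^z(\zeta_j)$, so that $f^z_j(0)=0$. By Lemma \ref{graph},
$x_j$ varies by $O(j^{-\alpha-s})$ on $\Sigma_z\cap U_j$. As
$s\ge\kappa\alpha$, Cauchy's estimates show that its derivatives in $\zeta_j$
of order at most $\kappa$ tend to $0$ on $\Delta_j$. Now $y_{j+1}=F''(x_j,y_j)$
and $N\ge\kappa$. Hence the derivatives of $f_j^z-G$ of order at most $\kappa$
tend to $0$ uniformly on $\Delta_j$. In particular
$\|f_j^z(\zeta)\|\le\rho\|\zeta\|$ on $\Delta_j$ for large $j$. Every
$z'\in\Sigma_z$ has $\zeta_j(z')=O(j^{-2\alpha})$ by \eqref{size}, and
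therefore $\zeta_j(z')=O(\rho^j)$, locally uniformly in $(z,z')$.

Let $\Omega^*$ be the set of $z\in\Omega$ such that $y_j$ is a local coordinate
on $\Sigma_z$ at $z$ for \emph{every} $j\ge0$, and such that the resulting
germs $f_j^z$ satisfy the hypothesis of Lemma \ref{nonstat}. We have
$f_j^{F(z)}=f_{j+1}^z$, and the jets of $f_j^z$ tend to $G$ locally uniformly.
So $\Omega^*$ is open, forward invariant, and meets every orbit. For
$z\in\Omega^*$, Lemma \ref{nonstat} gives $T_j\to\id$ and $G_j\to G$,
holomorphic in $z$. Put $G^z=G_0$ and
\[
\Phi^z:=\lim_{j\to\infty}G_{j,0}^{-1}\circ T_j\circ\zeta_j .
\]
The remainder in \eqref{conj} is uniform on $\Delta_j$, by the bound on the
derivatives of $f_j^z$. So consecutive terms of this sequence differ by
$O(K^j\|\zeta_j\|^\kappa)=O((K\rho^\kappa)^j)$. The limit thus exists and is
holomorphic in $(z,z')$. The compatibility with the shift gives
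\eqref{cocycle}.

The same estimate, started at a large time $j$, shows that on $\Delta_j$
\[
G_{j,0}\circ\Phi^z=T_j(\zeta_j)+O(\|\zeta_j\|^\kappa)=\zeta_j+o(j^{-\alpha}).
\]
By Cauchy's estimates this map is injective on $\frac12\Delta_j$, and the
image of $\frac12\Delta_j$ contains $\frac14\Delta_j$. Any two points of
$\Sigma_z$ lie in $U_j$ with $\zeta_j\in\frac12\Delta_j$ for large $j$, so
$\Phi^z$ is injective. For each $\eta\in\C^q$, the point
$G_{j,0}(\eta)=O(\rho_1^j)$ lies in $\frac14\Delta_j$ for large $j$, so
$\Phi^z$ is onto.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
By Proposition \ref{maximal} and Lemma \ref{model}, it remains to find a
biholomorphism $(\Theta,\eta)\colon\hO\to\cS\times\C^q$ with
$\eta\circ F=\eta$. If $q=0$ this is Lemma \ref{graph}, so let $q>0$.

Let $\varsigma$ be a local section of $\Theta$. After shrinking its domain,
$F^{\circ j}\circ\varsigma$ takes values in $\Omega^*$ for some $j$. The maps
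$\Phi^{F^{\circ j}(\varsigma(\xi))}\circ F^{\circ j}$ then trivialize $\Theta$
over that domain. So $\hO/\langle F\rangle\to\cS/\langle S\rangle$ is a
holomorphic fiber bundle with contractible fiber $\C^q$ over a Stein manifold.
By Theorem \ref{oka} it has a holomorphic section. This lifts to a global
section $\varsigma$ of $\Theta$ with $\varsigma\circ S=F\circ\varsigma$.

The open set $\cS^*=\varsigma^{-1}(\Omega^*)$ is forward invariant and meets
every orbit of $S$. The quotient of $\cS^*\times\cG$ by the identifications
$(\xi,\varphi)\sim(S\xi,G^{\varsigma(\xi)}\circ\varphi)$ is a holomorphic
principal $\cG$-bundle over $\cS/\langle S\rangle$. The map
$\xi\mapsto G^{\varsigma(\xi)}$ takes values in a ball of the connected group
$\cG$, so it is homotopic to the constant $\id$. Hence this bundle is
topologically trivial. Theorem \ref{oka} gives a holomorphic map
$\xi\mapsto\varphi_\xi$ from $\cS^*$ to $\cG$ with
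$\varphi_{S\xi}=G^{\varsigma(\xi)}\circ\varphi_\xi$.

On the fiber over $\xi\in\cS^*$ put
$\eta=\varphi_\xi^{-1}\circ\Phi^{\varsigma(\xi)}$. By \eqref{cocycle} we have
$\eta\circ F=\eta$, and this relation extends $\eta$ to $\hO$. The holomorphic
map $(\Theta,\eta)$ is bijective, hence biholomorphic.
\end{proof}

\section{Multi-resonant biholomorphisms}\label{multi}

Let $F$ and $v$ be as in Theorem \ref{main}, with $a$ and $J$ as in
\eqref{aJ}. Along an orbit that is $O(\ell^{-\eps})$ put $u_\ell=\pi(x_\ell)$
and $\omega_\ell=\ell^{1/k}u_\ell$. For large $N$, the components of $x_\ell$
satisfy
\begin{equation}\label{xrec}
x_{j,\ell+1}=\lambda_jx_{j,\ell}\bigl(1+\widetilde R_j(u_\ell)\bigr)
+O(\|z_\ell\|^{N+1}),
\end{equation}
where $\widetilde R_j=R_j+O(\|u\|^{k+1})$ is a polynomial. Hence, if
$\omega_\ell$ is bounded,
\begin{equation}\label{orec}
\omega_{\ell+1}=\omega_\ell+\frac1\ell\Bigl(\frac{\omega_\ell}{k}
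+H(\omega_\ell)\Bigr)+\mathcal E_\ell(\omega_\ell)+O(\ell^{1-N\eps}),
\end{equation}
where the $\mathcal E_\ell$ are polynomial maps of bounded degree with
coefficients $O(\ell^{-1-1/k})$.

\begin{proof}[Proof of Theorem \ref{main}, parts (1) and (2)]
For $i\in I$, the equation $H(v)=-v/k$ gives $\langle a,P^i\rangle=1/k$. For
$i\notin I$, the only possibly non-zero entry in the $i$-th row of $J$ is the
diagonal one, $1/k-\langle a,P^i\rangle$. All eigenvalues of $J$ have negative
real part. Therefore $\Re\langle a,P^i\rangle>1/k$ for $i\notin I$, and the
eigenvalues of the $I\times I$ block $J_I$ have negative real part.

It follows that $A=\Diag(a)$ is a weight, with
$Y_j(w)=w_j\bigl(a_j+R_j(\pi_I(w))\bigr)$. Here $\pi_I$ is obtained from $\pi$
by replacing the components outside $I$ by $0$. Let $Z=\{w:\pi_I(w)=v\}$. Then
$Y|_Z=0$ and $\Lambda Z=Z$. Number the variables so that the $P^i$, $i\in I$,
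involve $w_1,\dots,w_{r_0}$. By linear independence, $\pi_I$ defines a
surjective homomorphism $(\C^*)^{r_0}\to(\C^*)^I$. If $\mathbb T$ is its
kernel, then $Z$ is the product of a coset of $\mathbb T$ with $\C^{r-r_0}$.
The map $\pi_I$ sends $Y$ to the field $\omega/k+H(\omega)$ on $\C^I$, so $L_c$
acts on $\C^r/T_cZ$ as $J_I$. Thus $Z$ is an attracting manifold.

We claim that the set $\Omega$ of Definition \ref{Omega} is $\Omega_v$. The
$i$-th component of $\omega_\ell$ is
$\ell^{1/k-\langle a,P^i\rangle}w_\ell^{P^i}$, so $\Omega\subset\Omega_v$.
Conversely, take a point of $\Omega_v$ and a large $N$. By \eqref{orec}, in a
suitable norm and for some $0<\delta'<1/k$,
\[
\|\omega_{\ell+1}-v\|\le(1-2\delta'/\ell)\|\omega_\ell-v\|+C\ell^{-1-1/k}
\]
for large $\ell$. Hence $\omega_\ell-v=O(\ell^{-\delta'})$. Now \eqref{xrec}
gives $w_{j,\ell+1}=(1+O(\ell^{-1-\delta'}))w_{j,\ell}+O(\ell^{-2})$. So
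$w_\ell$ converges, and its limit lies in $Z$. This proves the claim, and (1)
follows.

The identity component $\mathbb T^0$ is isomorphic to $(\C^*)^b$. The
characters of $\mathbb T/\mathbb T^0$ form the torsion subgroup of
$\Z^{r_0}/\sum_{i\in I}\Z P^i$, which has order $d$. Suppose that $Q$ represents
a torsion element and $\lambda^Q=1$. Adding a large multiple of
$\sum_{i\in I}P^i$, we may assume that $Q\in\N^{r_0}\setminus\{0\}$. Then
$\lambda^{Q+e_1}=\lambda_1$ is a resonance, so $Q\in\sum_{i=1}^m\N P^i$. By
linear independence $Q\in\sum_{i\in I}\Z P^i$. Hence
$(\lambda_1,\dots,\lambda_{r_0})$ generates $\mathbb T/\mathbb T^0$, and
$\Lambda$ permutes the $d$ components of $Z$ cyclically. Their preimages under
$\sigma$ are the $d$ open sets in (2).

Let $Z_0\cong(\C^*)^b\times\C^{r-r_0}$ be a component of $Z$, and let $E_0$ be
the part of $E$ over it. In the frame formed by $w_j\partial/\partial w_j$ for
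$j\le r_0$ and $\partial/\partial w_j$ for $j>r_0$, the subspace
$T_cZ\oplus\C Ac$ does not depend on $c$. So $E_0$ is a trivial bundle, and
$E_0\cong(\C^*)^b\times\C^{r-1-b}$. The connected group of diagonal matrices
$\mathbb T^0\times(\C^*)^{r-r_0}$ acts on $E_0$ and contains $\Lambda^d$. Write
$\Lambda^d=\exp M$ with $M$ in its Lie algebra. Composing $\Psi$ with
$(\tau,e,\eta)\mapsto(\tau/d,\exp(-\tau M/d)e,\eta)$, we conjugate
$F^{\circ d}$ to the unit translation in the first variable.
\end{proof}

\begin{remark}\label{contain}
Choose $\hat h$ to extend the finite normalization used in the proof of
\cite[Theorem 4.2]{BRZ}. The estimates in that proof give \eqref{along} on the
$k$ basins constructed there, with limits $\zeta v$, $\zeta^k=1$. So those
basins lie in the sets $\Omega_{\zeta v}$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}, part (3)]
By the theorems of Baire and Vitali, there are a ball in $\Omega_v$ and an
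$\eps>0$ such that \eqref{along} holds uniformly on that ball for all large
$N$. Choose in it an embedded $r$-dimensional ball $\Delta$ such that
$F^{\circ j}(\Delta)$ is parallel to $\C^r\times\{0\}$ for one large $j$, and a
smaller ball $\Delta'\Subset\Delta$. Differentials are taken along $\Delta$.
Near $0$, the cone $\{\|dy\|\le\|dx\|\}$ is invariant under $dF$. So, for each
$N$ and all large $\ell$, $dx_\ell$ is invertible and
$\|dy_\ell\|\le2\|dx_\ell\|$ on every tangent vector.

We first show that the images of $\Delta'$ cannot be too thin. Conjugating by
$\Diag(x)$, we see that the Jacobian determinant of
$x\mapsto\bigl(x_j(1+\widetilde R_j(u))\bigr)_j$ is a polynomial in $u$ of the
form $1+O(\|u\|^k)$, whose part of degree $k$ does not depend on $N$. By
\eqref{xrec} there is a constant $C_0$, independent of $N$, such that
$|\det dx_\ell|\ge\ell^{-C_0}$ on $\Delta'$ for large $\ell$. The maps $x_\ell$
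have bounded first and second derivatives on $\Delta'$. By the inverse
function theorem, $x_\ell(\Delta')$ contains a ball of radius
$\mathrm{const}\cdot\ell^{-2C_0}$. Note that
$d\omega_\ell=\ell^{1/k}\Diag(u_\ell)\,(P^i_j)\,\Diag(x_\ell)^{-1}dx_\ell$ and
that $(P^i_j)$ has rank $m$. We conclude that there is $C_1$, independent of
$N$, with the following property. For each large $\ell$ there is
$z^{(\ell)}\in\Delta'$ at which $|x_{j,\ell}|\ge\ell^{-C_1}$ for all $j$, and
at which $d\omega_\ell$ has a right inverse of norm at most $\ell^{C_1}$.

Fix $N$ with $p:=N\eps-2>C_1$. If a bounded real sequence satisfies
\begin{equation}\label{grow}
D_{i+1}\ge(1+\vartheta/i)D_i-Ci^{-p-1}\qquad\text{for }i\ge\ell,
\end{equation}
with $\vartheta>0$, then $D_\ell\le C\sum_{i\ge\ell}i^{-p-1}=O(\ell^{-p})$.
Indeed, otherwise $D_i$ stays above a positive constant, and then
\eqref{grow} makes it diverge.

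Suppose that $\Re a_j\le0$. By \eqref{xrec}, the bounded sequence
$D_i=i^\eps|x_{j,i}(z^{(\ell)})|$ satisfies \eqref{grow} with
$\vartheta=\eps/2$ and with $C$ independent of $\ell$. For large $\ell$ this
contradicts $D_\ell\ge\ell^{-C_1}$.

Suppose that a director has negative real part. Split $\C^m=V^+\oplus V^-$
according to the eigenvalues of $J$ with positive and with non-positive real
part, so that $V^+\ne0$. Choose Hermitian norms and $\vartheta>0$ such that
$\Re(J\xi,\xi)\ge2\vartheta\|\xi\|^2$ on $V^+$ and
$\Re(J\xi,\xi)\le\frac\vartheta2\|\xi\|^2$ on $V^-$. There is a unit tangent
vector at $z^{(\ell)}$ whose images $\xi_i$ under $d\omega_i$ satisfy
$\xi_\ell\in V^+$ and $\|\xi_\ell\|\ge\mathrm{const}\cdot\ell^{-C_1}$. By
Cauchy's estimates the $\xi_i$ are bounded, and \eqref{orec} gives
\[
\xi_{i+1}=\bigl(\id+(J+o(1))/i\bigr)\xi_i+O(i^{-p-1})
\]
uniformly on $\Delta'$. Then $D_i=\|\xi_i^+\|-\|\xi_i^-\|$ satisfies
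\eqref{grow}, and we reach the same contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part (4)]
Take $N$ large, with $N\eps>4$, and put $t_\ell=(v/u_\ell)^k$. If $\ell$ is
large and $|t_\ell|\le\ell^2$, then \eqref{xrec} gives
\[
t_{\ell+1}=t_\ell+1+O(|u_\ell|)+O\bigl(|t_\ell|^{1+1/k}\ell^{-N\eps}\bigr)
=t_\ell+1+o(1),
\]
and in particular $|t_{\ell+1}|\le(\ell+1)^2$. So if $|t_\ell|\le\ell^2$ for
infinitely many $\ell$, then $t_\ell/\ell\to1$, that is,
$\omega_\ell^k\to v^k$. Since $\omega_{\ell+1}-\omega_\ell\to0$ by
\eqref{orec}, the orbit lies in one of the sets $\Omega_{\zeta v}$.

Otherwise $u_\ell^k=O(\ell^{-2})$, and \eqref{xrec} gives
$\|x_{\ell+1}\|\ge(1-C\ell^{-2})\|x_\ell\|-C\|z_\ell\|^{N+1}$. Put
$M_\ell=\sup_{i\ge\ell}\max(\|x_i\|,\|y_i\|)$. Since $x_\ell\to0$, we get
$\|x_\ell\|\le C'\sum_{i\ge\ell}\|z_i\|^{N+1}=o(M_\ell)$. Together with
\eqref{contr} this yields $M_{\ell+1}\le(\rho+o(1))M_\ell$, so the orbit tends
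to $0$ exponentially fast.
\end{proof}

\section{Final remarks}\label{final}

\subsection{The topology of attracting Fatou components}

In the following examples the lowest order terms are radial, possibly with
weights. Local attracting domains for such dicritical germs of $\C^2$ were
constructed by Brochero Mart\'{\i}nez \cite{Br}.

\begin{proof}[Proof of Theorem \ref{topology}]
(1) Let $f(z)=z_1^2+z_2^s$ and $A=\Diag(1/2,1/s)$. By Theorem \ref{jets} there
is an automorphism $F(z)=z-f(z)Az+O(\|z\|^{3s})$ of $\C^2$. It is tangent to
the identity, so it is its own normal form. The matrix $A$ is a weight, and
$Y(w)=(1-f(w))Aw$. Since $df_w(Aw)=f(w)$, the curve $Z=\{f=1\}$ is smooth and
$L_c$ acts on $\C^2/T_cZ$ as $-1$. The bundle $E$ has rank $0$, so Theorem
\ref{general} gives a maximal basin biholomorphic to $\C\times Z$. The curve
$Z$ is a double cover of $\C$ branched at $s$ points. It is connected and has
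Euler characteristic $2-s$, which proves (1).

(2) We first realize the homotopy type of the complex by a domain of the form
\[
D=\{c\in\C^s:\Re f_i(c)<0,\ i=1,\dots,t\},
\]
where the $f_i$ are polynomials. Embed the complex in an open cube
$Q\subset\R^s$. It is a deformation retract of a compact smoothly bounded
neighborhood $\{c\in\overline Q:f(c)\le0\}\subset Q$, where $0$ is a regular
value of the smooth function $f$. A $C^1$-small change of $f$ does not change
this manifold up to diffeomorphism, so we may take $f$ to be a real
polynomial. Let
\[
D=\{c\in\C^s:\ \Re c\in Q,\ \Im c\in(-\eps,\eps)^s,\ \Re f(c)<0\}.
\]
This set has the required form. For small $\eps$, Ehresmann's theorem for
manifolds with boundary shows that $\Im\colon D\to(-\eps,\eps)^s$ is a trivial
fibration with fiber $Q\cap\{f<0\}$. So $D$ is homotopy equivalent to the
complex.

Let $k\ge1$ bound the degrees of the $f_i$. Let $\tilde f_i(x_0,\dots,x_s)$ be
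homogeneous of degree $k$ with $\tilde f_i(1,c)=f_i(c)$. Take an automorphism
$F(x)=(1-x_0^k/k)\,x+O(\|x\|^{k+2})$ of $\C^{1+s}$. It has the weight
$\frac1k\id$, with $Y(w)=(1-w_0^k)w/k$ and the attracting manifold
$Z=\{w_0=1\}$, which we identify with $\C^s$. By Theorem \ref{general} it has a
maximal basin $\Omega\cong\C\times\C^s$, on which $\sigma$ is the second
projection. Consider the automorphism
\[
\widetilde F(x,\eta)=\bigl(F(x),\ \eta_1\exp\tilde f_1(x),\dots,
\eta_t\exp\tilde f_t(x)\bigr)
\]
of $\C^{1+s+t}$. By Lemma \ref{trap},
$\tilde f_i(F^{\circ\ell}(x))=f_i(\sigma(x))/\ell+O(\ell^{-1-\delta})$ locally
uniformly on $\Omega$. So the $\eta_i$-component of
$\widetilde F^{\circ\ell}(x,\eta)$ is
\begin{equation}\label{eta}
\eta_i\,\ell^{f_i(\sigma(x))}\exp O(1).
\end{equation}
Hence $\widetilde F^{\circ\ell}\to0$ locally uniformly on the invariant domain
$V_0=\sigma^{-1}(D)\times\C^t\cong D\times\C^{1+t}$, which does not contain
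$0$.

Let $V$ be the Fatou component containing $V_0$. The iterates tend to $0$
locally uniformly on $V$. By maximality, the projection of $V$ to $\C^{1+s}$
lies in $\Omega$. By \eqref{eta}, $\Re f_i(\sigma(x))\le0$ on
$V\cap\{\eta_i\ne0\}$, hence on $V$. The maximum principle makes this
inequality strict. Thus $V=V_0$.
\end{proof}

\subsection{Cases left open}

Theorem \ref{main} does not decide whether $\Omega_v$ has interior points when
a director lies on the imaginary axis and the other conditions in part (3)
hold. Vanishing directors are treated in \cite{RV} for $m=2$, and Theorem
\ref{general} covers those that come from an attracting manifold.

Parts (3) and (4) concern orbits with a polynomial rate of convergence. By
part (1), no slower orbit lies in a Fatou component that meets the basin
$\Omega_v$. We do not know whether, in the absence of any arithmetic
condition, a parabolically attracting one-resonant germ can have further
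basins in which the convergence is slower than every power of $\ell$.

\end{document}
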